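\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\pf}{\noindent{\sl Proof. }}
\newcommand{\step}{\medskip\noindent$\bullet$ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{\textbf{Porous medium flow with fractional potential pressure:\\ the optimal class of initial data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_tu=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$ in $\ren$, for all $n\ge1$ and $0<s<1$, in the class of nonnegative solutions with locally finite $H^{1-s}$ energy. We prove that a Radon measure $\mu\ge0$ is the initial datum of a solution if and only if
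$$
\int_{\ren}(1+|x|)^{-(n+1-2s)}\,d\mu(x)<\infty ,
$$
and that a global solution then exists. If the velocity is only prescribed up to a change of frame, the exact exponent is $n+2-2s$. Every solution is locally bounded and propagates with finite speed. In one dimension, solutions of the original equation are determined by their data.
\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem for the system
\begin{equation}\label{eq}
\partial_t u+\nabla\cdot(uv)=0,\qquad v=-\nabla p,\qquad p=(-\Delta)^{-s}u,
\end{equation}
where $x\in\ren$, $n\ge1$ and $0<s<1$. The density $u\ge0$ is carried by the Darcy velocity of a pressure that depends on the values of $u$ in the whole space. Explicitly,
\begin{equation}\label{kernel}
v=k\star u,\qquad k(z)=\kappa\,\frac{z}{|z|^{n+2-2s}},\qquad \kappa=\kappa(n,s)>0,
\end{equation}
a formula that also covers the case $n=1$, $s\ge1/2$. The initial condition is $u(\cdot,0)=\mu$, with $\mu$ a nonnegative Radon measure. Our aim is to find exactly which measures are admissible.

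Caffarelli and V\'azquez \cite{CV} constructed weak solutions for data $0\le u_0\le Ae^{-a|x|}$, with $s<1/2$ if $n=1$, and showed that these solutions keep a compact support if they start with one. The $L^1$--$L^\infty$ smoothing effect, H\"older continuity and existence for integrable data were obtained in \cite{CSV,CV2}. Existence was extended to finite measures by Serfaty and V\'azquez \cite{SV} and by Stan, del Teso and V\'azquez \cite{STV2}. See also \cite{BIK}, which contains the explicit Barenblatt solutions, and the gradient flow construction of \cite{LMS}. The barrier argument for finite propagation was carried over to other nonlinearities in \cite{Imb,STV1}. For $n=1$, Biler, Karch and Monneau \cite{BKM} proved uniqueness of viscosity solutions of the integrated equation. Apart from the periodic problem \cite{CRS} and short-time theories for smooth data, the existence results known to us all require finite mass.

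\medskip
\noindent{\sc Related equations.} For $s=0$, the standard porous medium equation, the question has a classical answer. The admissible data are those with $\mu(B_R)=O(R^{n+2})$, by B\'enilan, Crandall and Pierre \cite{BCP} and Aronson and Caffarelli \cite{AC}. Data with the critical growth can blow up in finite time. The optimal class for the fractional heat equation is found in \cite{BSV}. Those theories use the comparison principle, which fails for \eqref{eq}. Another obstacle is that distant mass produces a drift which may be very large.

\medskip
\noindent{\sc Results.} Let $\MM_q$ be the set of nonnegative Radon measures such that $\int(1+|x|)^{-q}d\mu<\infty$. Our weak solutions have, locally for $t>0$, the $L^2_tH^{1-s}_x$ regularity of those in \cite{CV}. At infinity we only ask that the integral in \eqref{kernel} converge. We prove the following.

(1) Every $\mu\in\MM_{n+1-2s}$ is the datum of a global weak solution. Conversely, every weak solution on $(0,T)$ has an initial trace, and the trace lies in $\MM_{n+1-2s}$ (Theorem \ref{thm.main}).

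(2) Adding a function of time to $v$ amounts to a change of frame. If $v$ is prescribed only up to such a function, the same two statements hold with $\MM_{n+2-2s}$, in a suitable frame (Theorem \ref{thm.gen}). This is the whole class of measures on which $\nabla\cdot v=(-\Delta)^{1-s}u$ is defined. It contains all bounded functions, and contains $(1+|x|)^\gamma$ exactly when $\gamma<2-2s$.

(3) All solutions, however they are constructed, propagate with finite speed (Theorem \ref{thm.fp}). For weak solutions,
$$
\dist(x,\supp\mu)\le C\,t\int\frac{d\mu(y)}{|x-y|^{n+1-2s}}\qquad\mbox{for all }x\in\supp u(t).
$$
When the mass $M$ is finite, the support therefore advances by at most $C(Mt)^{1/(n+2-2s)}$. This rate is optimal.

(4) For $n=1$, weak solutions are in one-to-one correspondence with the measures in $\MM_{2-2s}$ (Theorem \ref{thm.uniq}).

\medskip
The proofs rest on one estimate, which concerns the quantity
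$$
N_R(x,t)=\int\big(R^2+|x-y|^2\big)^{-(n+2-2s)/2}\,u(y,t)\,dy .
$$
Let $x$ move with the velocity created by the mass lying at distance larger than $R$. Then $N_R$ can at most double during a time $c/N_R$, both forwards and backwards. Letting $R\to\infty$ gives global existence and initial traces. Letting $R\to0$ gives finite propagation.

Several ideas are borrowed. That the diffusion dominates the singular part of the drift against a barrier is the observation behind the ``true supersolutions'' of \cite{CV}, see also \cite{Imb}. We put it in an integral form valid for all weak solutions, and combine it with a lower bound for the fractional Laplacian of the kind used in \cite{CoVi}. Frames that follow the far field appear in the regularity theory \cite{CaVa,CV2}, and velocities defined up to a frame are familiar for non-decaying Euler flows \cite{Kel}. Our commutator lemma follows \cite{DL,CET}, and our approximation scheme is that of \cite{LMG}.

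\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec.basic} contains the definitions and basic estimates. Section \ref{sec.ex1} solves the problem for smooth data, and Section \ref{sec.loc} proves a local upper bound. The main theorems are stated and proved in Section \ref{sec.tail}, by means of the tail control just described. Sections \ref{sec.fp} and \ref{sec.uniq} treat finite propagation and uniqueness. An appendix on the kernel and some comments follow.

\medskip
\noindent{\bf Notation.} We put
$$
\alpha=2-2s,\qquad \beta=\frac1{n+\alpha},\qquad \jb{x}_R=(R^2+|x|^2)^{1/2},\qquad \jb{x}=\jb{x}_1 .
$$
Note that $n+\alpha>1$ and $n\beta+\alpha\beta=1$. We fix a radial nonincreasing function $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and write $\chi_r=\chi(\cdot/r)$. We write $f_\ve=\sigma_\ve\star f$, where $\sigma_\ve\ge0$ is a standard even mollifier in $x$, supported in $B_\ve$. Vague convergence of measures is convergence against $C_c(\ren)$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$ and $s$.

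\section{Weak solutions. Basic estimates}\label{sec.basic}

\subsection{The velocity}

For $R>0$ we split $k$ into the near part $k_R=\chi_Rk$ and the far part $k^R=k-k_R$, and we set $V_Rf=k_R\star f$. The following facts are checked in the Appendix. First, $V_1$ maps $H^r$ into $H^{r+2s-1}$ for every $r$, hence $H^{1-s}$ into $H^s$. Next, for smooth $f$,
\begin{equation}\label{V1}
\begin{aligned}
V_1f(x)&=-\int k_1(x-y)(f(x)-f(y))\,dy,\\
\nabla\cdot V_1f(x)&=\pv\int j_1(x-y)(f(x)-f(y))\,dy .
\end{aligned}
\end{equation}
Here $j_1\ge0$ is even, supported in $B_1$, bounded by $C|z|^{-n-\alpha}$, and equal to $\alpha\kappa|z|^{-n-\alpha}$ in $B_{1/2}$. Finally, $|k^R(z)|\le C\jb{z}_R^{1-n-\alpha}$ and
\begin{equation}\label{kdiff}
|k^R(z)-k^\rho(z')|\le C\big(|z-z'|+|R-\rho|\big)\big(\jb{z}_R^{-n-\alpha}+\jb{z'}_\rho^{-n-\alpha}\big).
\end{equation}
Given nonnegative measures $u(t)$, we write
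$$
N_R^q(x,t)=\int\jb{x-y}_R^{-q}\,u(y,t)\,dy,\qquad N_R=N_R^{n+\alpha},\qquad P_R=N_R^{n+\alpha-1}.
$$
These quantities are nonincreasing in $R$. By the triangle inequality,
\begin{equation}\label{shift}
N^q_\rho(x',t)\le\Big(1+\frac{|x-x'|+|R-\rho|}{\rho}\Big)^qN_R^q(x,t)\qquad(q\ge0).
\end{equation}

\noindent{\bf Definition.} Let $I$ be an interval with interior $I^\circ$. A {\sl generalized solution} on $I$ is a pair $(u,v)$ with the following properties.

(a) $t\mapsto u(t)$ is a vaguely continuous map from $I$ to the nonnegative Radon measures, $u\in L^2_{loc}(I^\circ;H^{1-s}_{loc}(\ren))$, and $N_1(0,\cdot)$ is locally bounded on $I$.

(b) For some $b\in L^1_{loc}(I;\ren)$,
$$
v(x,t)=V_1u(x,t)+\int\big(k^1(x-y)-k^1(-y)\big)u(y,t)\,dy+b(t).
$$

(c) $\partial_tu+\nabla\cdot(uv)=0$ in the sense of distributions in $\ren\times I^\circ$.

\noindent We call $u$ a {\sl weak solution} of \eqref{eq} on $I$ if, in addition, $P_1(0,\cdot)$ is locally bounded on $I$ and $b(t)=\int k^1(-y)u(y,t)\,dy$. This means that $v=k\star u$.

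\medskip
The solutions of \cite{CV} are weak solutions in this sense. When $I=(0,T)$, nothing is assumed as $t\to0$. We shall also see that the local boundedness of $P_1(0,\cdot)$ follows from its finiteness (Proposition \ref{prop.baire}).

The {\sl far velocity} at scale $R$ is
$$
v^R(x,t)=v-V_Ru=b(t)+\int\big(k^R(x-y)-k^1(-y)\big)u(y,t)\,dy .
$$
It is smooth in $x$, and $b(t)=v^1(0,t)$. By \eqref{kdiff},
\begin{equation}\label{vdiff}
|v^R(x,t)-v^\rho(x',t)|\le C\big(|x-x'|+|R-\rho|\big)\big(N_R(x,t)+N_\rho(x',t)\big).
\end{equation}
In particular $|\nabla v^R|\le CN_R$. For weak solutions we also have $|v^R|\le CP_R$. An {\sl $R$-path} is a locally absolutely continuous solution of $\dot X=v^R(X,t)$. By Carath\'eodory's theorem, there is a unique maximal $R$-path through each point of $\ren\times I$.

Two transformations preserve generalized solutions. The first is passage to the {\sl frame} of a locally absolutely continuous curve $X$:
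$$
(u,v)\mapsto\big(u(x+X(t),t),\ v(x+X(t),t)-\dot X(t)\big).
$$
In the frame of an $R$-path we have $v^R(0,t)=0$. The second is the scaling
\begin{equation}\label{scaling}
(u,v)\mapsto\big(\Lambda^{-1}R^{-\alpha}u(Rx,t/\Lambda),\ \Lambda^{-1}R^{-1}v(Rx,t/\Lambda)\big),
\end{equation}
after which $N_1$ corresponds to the former $\Lambda^{-1}N_R$.

\subsection{Three estimates}

\noindent$\bullet$ {\bf The flux.} Since $k_1$ is odd, for every vector field $\Phi\in C^1_c$ and a.e.\ $t$ we have
\begin{equation}\label{sym}
\int u\,\Phi\cdot V_1u\,dx=\frac12\iint(\Phi(x)-\Phi(y))\cdot k_1(x-y)\,u(x)u(y)\,dxdy .
\end{equation}
The kernel on the right is $O(|x-y|^{2-n-\alpha})$, which is locally integrable. So the identity passes from smooth $u$ to $u\in H^{1-s}_{loc}$. If $K$ is the unit neighbourhood of $\supp\Phi$, it follows that
\begin{equation}\label{flux}
\Big|\int u\,\Phi\cdot v\,dx\Big|\le C_\Phi\|u\|_{L^1(K)}\big(\|u\|_{L^\infty(K)}+\|v^1\|_{L^\infty(K)}\big),
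\end{equation}
where $C_\Phi$ depends on $\|\Phi\|_{C^1}$.

\step{\bf Mollification.} The next lemma allows us to compute with smooth functions.

\begin{lem}\label{lem.moll}
Every generalized solution satisfies
\begin{equation}\label{moll}
\partial_tu_\ve+\nabla\cdot(u_\ve v_\ve)=r_\ve,\qquad r_\ve\to0\ \mbox{ in }L^1_{loc}(\ren\times I^\circ).
\end{equation}
For a weak solution in $L^2(0,T;H^{1-s}(\ren))$, the convergence holds in $L^1(\ren\times(0,T))$.
\end{lem}

\pf We have $r_\ve=-\nabla\cdot((uv)_\ve-u_\ve v_\ve)$, and
$$
(uv)_\ve-u_\ve v_\ve=\frac12\iint\sigma_\ve(x-y)\sigma_\ve(x-z)(u(y)-u(z))(v(y)-v(z))\,dydz .
$$
The divergence falls on the mollifiers. Hence, for a compact set $K$ in space-time and a slightly larger one $K'$,
$$
\|r_\ve\|_{L^1(K)}\le\frac C\ve\sup_{|h|\le2\ve}\|u(\cdot+h)-u\|_{L^2(K')}\|v(\cdot+h)-v\|_{L^2(K')} .
$$
Locally, $u\in L^2_tH^{1-s}_x$, $V_1u\in L^2_tH^s_x$, and $v^1$ is Lipschitz in $x$ uniformly in $t$. By Plancherel's theorem the two norms are $o(\ve^{1-s})$ and $o(\ve^s)$. In the global case the same argument applies, because $\nabla v^1=(\nabla k^1)\star u$ and $\nabla k^1\in L^1$. \qed

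\noindent$\bullet$ {\bf Local energy estimate.} This replaces the first energy estimate of \cite{CV}.

\begin{lem}\label{lem.energy}
Let $[t_1,t_2]\subset I^\circ$ and $\zeta\in C_c^\infty(B_\ell)$. Suppose that $u+|v^1|+|\nabla v^1|\le K$ in $B_{\ell+3}\times[t_1,t_2]$. Then $Z=\|\zeta u\|_{L^2(t_1,t_2;H^{1-s})}$ is bounded by a constant that depends only on $n,s,K,\zeta,\ell$ and $t_2-t_1$.
\end{lem}

\pf In this proof the constants may depend on these quantities. For $0<\delta<1$ let $F(r)=r\log(r+\delta)$ and $G(r)=rF'(r)-F(r)=r^2/(r+\delta)$. From \eqref{moll},
$$
\partial_tF(u_\ve)+\nabla\cdot(F(u_\ve)v_\ve)+G(u_\ve)\nabla\cdot v_\ve=F'(u_\ve)r_\ve .
$$
The functions $F$ and $G$ are bounded on $[0,K]$ uniformly in $\delta$. Testing with $\zeta^2$, we get
$$
\iint\zeta^2G(u_\ve)\,\nabla\cdot V_1u_\ve\le C+C\iint|\zeta V_1u_\ve|+o(1)\qquad(\ve\to0).
$$
Let $\ve\to0$ and then $\delta\to0$. Since $0\le G'\le1$, the factor $\zeta^2G(u_\ve)$ converges weakly to $\zeta^2u$ in $L^2_tH^{1-s}_x$. The other factor converges strongly in $L^2_tH^{s-1}_{x,loc}$. By \eqref{V1}, the left side tends to the time integral of
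$$
\frac12\iint j_1(x-y)\Big[\big((\zeta u)(x)-(\zeta u)(y)\big)^2-u(x)u(y)(\zeta(x)-\zeta(y))^2\Big]dxdy ,
$$
and that time integral is at least $cZ^2-C$. The commutator of $V_1$ with $\zeta$ has a kernel bounded by $C|x-y|^{2-n-\alpha}$, so the right side is at most $C+CZ$. Since $Z$ is finite, the lemma follows. \qed

We shall use the Aubin--Lions--Simon theorem \cite[Corollary 4]{Simon} in the following form, where $B$ is a ball. A family bounded in $L^2(t_1,t_2;H^{1-s}(B))$, whose time derivatives are bounded in $L^1(t_1,t_2;H^{-m}(B))$ for some $m$, is relatively compact in $L^2(B\times(t_1,t_2))$.

\section{Existence I. Smooth initial data}\label{sec.ex1}

The next result is contained in \cite{CV} except when $n=1$ and $s\ge1/2$. We give a proof for all cases.

\begin{prop}\label{prop.base}
For every nonnegative $u_0\in C_c^\infty(\ren)$ there is a weak solution on $[0,\infty)$ with $u(0)=u_0$ and $u\le\|u_0\|_\infty$.
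\end{prop}

\pf Here the constants may depend on $M=\int u_0$. Consider the problem
$$
\partial_tU+\nabla\cdot\big(U\,\sigma_\ve\star k\star w\big)=0,\qquad w=\sigma_\ve\star U,\qquad U(0)=u_0 .
$$
The kernel $\sigma_\ve\star k\star\sigma_\ve$ is bounded, together with all its derivatives. The usual contraction argument for the characteristics gives a global smooth solution $U\ge0$, compactly supported at each time and of mass $M$.

\step{\bf Estimates.} Put $D(t)=\|(-\Delta)^{(1-s)/2}w\|_2$. Then $\frac d{dt}\int U\log U=-D^2$. Nash's inequality gives $\|w\|_2\le CD^{n\beta}$. So the $L^1$ norm of the flux is at most
\begin{equation}\label{fluxbase}
\int w\,|k\star w|\le\|w\|_2\|V_1w\|_2+C\le C(1+D)^{1+n\beta}.
\end{equation}
Since $1+n\beta<2$, we obtain
$$
\frac d{dt}\int U(\log U+\jb{x})\,dx\le-\frac12D^2+C .
$$
The integrand is at least $-e^{-1-\jb{x}}$. Therefore, for every $T$ and uniformly in $\ve$, $w$ is bounded in $L^2(0,T;H^{1-s}(\ren))$, and the flux is bounded in $L^p(0,T;L^1)$ for some $p>1$.

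\step{\bf Limit.} Along a sequence $\ve\to0$, we get $w\to u$ in $L^2_{loc}$. By the Arzel\`a--Ascoli theorem we may also assume that $U(t)$ and $w(t)$ tend to $u(t)$ vaguely for every $t$, with $u$ vaguely continuous. The mass of $u(t)$ is at most $M$. For $\phi\in C_c^\infty$,
$$
\frac d{dt}\int\phi\,U=\int\big(\sigma_\ve\star(U\nabla\phi)\big)\cdot(k\star w),\qquad
|\sigma_\ve\star(U\nabla\phi)-w\nabla\phi|\le\ve\|D^2\phi\|_\infty w .
$$
By \eqref{fluxbase}, we may replace $\sigma_\ve\star(U\nabla\phi)$ by $w\nabla\phi$ in the limit. Now $V_1w\rightharpoonup V_1u$ in $L^2$. Also $k^1\star w\to k^1\star u$ pointwise and boundedly, because $k^1$ vanishes at infinity. Hence $u$ is a weak solution with datum $u_0$.

\step{\bf Upper bound.} Let $A=\|u_0\|_\infty$, $f=u_\ve-A$, and let $E$ be the bounded set $\{f(\cdot,t)>0\}$. By \eqref{moll},
$$
\frac d{dt}\int f_+=\int_Er_\ve-A\int_E(-\Delta)^{1-s}u_\ve\le\int|r_\ve| .
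$$
Indeed, in the double integral that defines $\int_E(-\Delta)^{1-s}u_\ve$, the part over $E\times E$ cancels and the rest is nonnegative. Since $f_+(0)=0$, the global version of Lemma \ref{lem.moll} gives $u\le A$. \qed

\section{Local boundedness. A true supersolution}\label{sec.loc}

We now prove a local smoothing effect. The barrier is infinite on the whole parabolic boundary of a cylinder, so no information on $u$ is needed there.

\begin{prop}\label{prop.loc}
Let $(u,v)$ be a generalized solution on $[0,\tau]$, $\tau\le1$, with $N_1(0,t)\le1$ and $|v^1(0,t)|\le C_0$. Then
$$
u(\cdot,t)\le Ct^{-n\beta}\quad\mbox{in }B_1\quad\mbox{for all }0<t\le\tau,\qquad C=C(n,s,C_0).
$$
\end{prop}

\pf We allow the constants to depend on $C_0$. By vague continuity we may shrink the time interval, and so assume that the solution is defined on a neighbourhood of $[0,\tau]$.

\step{\bf The barrier.} For $x\in B_2$ put
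$$
h(x,t)=t^\beta\big(1-|x|^2/4\big),\qquad \psi=Ah^{-n},
$$
where $A$ is a large constant. Then $h^{n+\alpha}\le t\le1$ and $|\nabla h|\le1$. Moreover,
$$
|\nabla\psi|\le n\psi/h,\qquad|D^2\psi|\le C\psi/h^2,\qquad|\psi_t|\le\psi h^{-n-\alpha}.
$$
The ball of centre $x$ and radius $h(x)/2$ lies in $B_2$. On that ball, $h$ and $\psi$ are comparable to their values at $x$.

Let $f=u_\ve-\psi$ and $E=E(t)=\{x\in B_2:f>0\}$. Since $u_\ve$ is bounded on $B_2\times[0,\tau]$, the support of $f_+$ is compact in $B_2\times(0,\tau]$. Write $v_\ve=V_1u_\ve+g$, where $g=(v^1)_\ve$. By \eqref{shift} and \eqref{vdiff}, $|g|+|\nabla g|\le C$ in $B_2$. Therefore $|\psi_t+\nabla\cdot(\psi g)|\le C\psi h^{-n-\alpha}$. Using \eqref{moll} and $\int\nabla\cdot(f_+v_\ve)=0$, we find
\begin{equation}\label{kato}
\frac d{dt}\int f_+\le\int_{B_2}|r_\ve|+C\int_E\psi h^{-n-\alpha}-\int_E\nabla\cdot(\psi V_1u_\ve).
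\end{equation}
We fix $t$ and write $z=x-y$. By \eqref{V1},
$$
\nabla\cdot(\psi V_1u_\ve)(x)=\pv\int a(x,y)\big(u_\ve(x)-u_\ve(y)\big)\,dy,
$$
where $a(x,y)=\psi(x)j_1(z)-\nabla\psi(x)\cdot k_1(z)$.

\step{\bf Splitting.} Take $0<\theta<\min\{1/4,\alpha/n\}$ and consider the symmetric set
$$
D=\{(x,y)\in B_2\times B_2:\ |x-y|<\theta\min(h(x),h(y))\}.
$$
From now on $h$ and $\psi$ without argument are evaluated at $x$. The section $D_x$ lies between the balls of centre $x$ and radii $\theta h/2$ and $\theta h$. On $D$ we have
$$
a(x,y)=\kappa|z|^{-n-\alpha}\big(\alpha\psi-\nabla\psi(x)\cdot z\big)\ge0 .
$$
We shall use the following bound. If $|e|\le C\lambda/h$, then uniformly in $\delta>0$
\begin{equation}\label{cancel}
\Big|\int_{D_x\cap\{|z|>\delta\}}|z|^{-n-\alpha}\big(e\cdot z+O(\lambda h^{-2}|z|^2)\big)\,dy\Big|\le C\theta\,\lambda\,(\theta h)^{-\alpha}.
\end{equation}
This holds because the odd term contributes only on the shell $\theta h/2\le|z|\le\theta h$.

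\step{\bf The far part.} The integral of $j_1$ over $\{|z|\ge\theta h\}$ is at least $c(\theta h)^{-\alpha}$. The odd kernel $k_1$ again contributes only on the shell. Thus $\int_{\ren\setminus D_x}a\,dy\ge(c-C\theta)\psi(\theta h)^{-\alpha}$. Outside $D_x$ we also have $|a|\le C_\theta\psi h^{-n-\alpha}$, and $\int_{B_3}u_\ve\le C$. Hence
\begin{equation}\label{far}
\int_{\ren\setminus D_x}a\,\big(u_\ve(x)-u_\ve(y)\big)\,dy\ge(c-C\theta)\psi(\theta h)^{-\alpha}u_\ve(x)-C_\theta\psi h^{-n-\alpha}.
\end{equation}

\step{\bf The near part.} We write $u_\ve=\psi+f$. By Taylor's formula and \eqref{cancel} with $\lambda=\psi^2$,
\begin{equation}\label{near1}
\Big|\pv\int_{D_x}a\,(\psi(x)-\psi(y))\,dy\Big|\le C\theta\,\psi^2(\theta h)^{-\alpha}.
\end{equation}
For $f$ we use the inequality ${\bf1}_E(x)(f(x)-f(y))\ge f_+(x)-f_+(y)$. The set $D^\delta=D\cap\{|z|>\delta\}$ is symmetric and $a\ge0$ on it, so
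$$
\iint_{D^\delta}{\bf1}_E(x)\,a\,(f(x)-f(y))\,dydx\ge\int f_+(x)\int_{D^\delta_x}\big(a(x,y)-a(y,x)\big)\,dy\,dx .
$$
On $D$, Taylor's formula gives
$$
a(x,y)-a(y,x)=\kappa|z|^{-n-\alpha}\big((\alpha-2)\nabla\psi(x)\cdot z+O(\psi h^{-2}|z|^2)\big).
$$
We apply \eqref{cancel} with $\lambda=\psi$ and let $\delta\to0$, recalling that $f$ is smooth. The result is
\begin{equation}\label{near2}
\int_E\pv\int_{D_x}a\,(f(x)-f(y))\,dy\,dx\ge-C\theta\int_Ef\,\psi\,(\theta h)^{-\alpha}.
\end{equation}

\step{\bf Conclusion.} We add \eqref{far}, \eqref{near1} and \eqref{near2}, using $f+\psi=u_\ve$:
$$
\int_E\nabla\cdot(\psi V_1u_\ve)\ge\int_E\big[(c-C\theta)\psi(\theta h)^{-\alpha}u_\ve-C_\theta\psi h^{-n-\alpha}\big].
$$
Fix $\theta$ so that $C\theta\le c/2$. On $E$ we have $u_\ve>Ah^{-n}$, so \eqref{kato} becomes
$$
\frac d{dt}\int f_+\le\int_{B_2}|r_\ve|+(C-cA)\int_E\psi h^{-n-\alpha}.
$$
Choose $A=C/c$. Then $\int f_+(t)\le\int_0^\tau\int_{B_2}|r_\ve|$ for every $t$. Letting $\ve\to0$ gives $u\le\psi$. \qed

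\section{Tail control. Existence and initial traces}\label{sec.tail}

These are our main results. They hold for all $n\ge1$ and $0<s<1$.

\begin{thm}\label{thm.main}
{\rm(i)} For every $\mu\in\MM_{n+1-2s}$ there is a weak solution of \eqref{eq} on $[0,\infty)$ with $u(0)=\mu$. If $\mu$ has a bounded density, the solution can be chosen so that $u\le\|\mu\|_\infty$.

{\rm(ii)} Every weak solution on $(0,T)$ extends to a weak solution on $[0,T)$. In particular, $u(t)$ converges vaguely as $t\to0$ to a measure in $\MM_{n+1-2s}$.
\end{thm}

\begin{thm}\label{thm.gen}
{\rm(i)} For every $\mu\in\MM_{n+2-2s}$ there is a generalized solution on $[0,\infty)$ with $u(0)=\mu$. If $\mu$ has a bounded density, the solution can be chosen so that $u\le\|\mu\|_\infty$.

{\rm(ii)} After a change of frame, every generalized solution on $(0,T)$ extends to a generalized solution on $[0,T)$. It therefore has an initial trace in $\MM_{n+2-2s}$. No change of frame is needed if $|b|+N_1(0,\cdot)$ is integrable near $t=0$.
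\end{thm}

\subsection{Tail control}

Both theorems follow from the next estimate. Note that it works in both directions of time.

\begin{thm}\label{thm.tail}
There is $c_0=c_0(n,s)>0$ with the following property. Let $(u,v)$ be a generalized solution on a bounded interval $I$ with left endpoint $t_0$. Let $x_*\in\ren$, $t_*\in I$ and $R,\Lambda>0$ satisfy
$$
N_R(x_*,t_*)\le\Lambda,\qquad \Lambda|I|\le c_0 .
$$
Then the $R$-path $X$ through $(x_*,t_*)$ exists on all of $I$. For $t\in I$ we have
\begin{align}
N_\rho^q(X(t),t)&\le2N_\rho^q(x_*,t_*)&&(\rho\ge R,\ \ 0\le q\le n+\alpha),\label{tail1}\\
u(x,t)&\le C\Lambda^{\alpha\beta}(t-t_0)^{-n\beta}\jb{x-X(t)}_R^\alpha&&(t>t_0).\label{tail2}
\end{align}
Moreover, the total mass, finite or not, is constant on $I$.
\end{thm}

We first prove it under an a priori bound.

\begin{lem}\label{lem.tail}
Let $(u,v)$ be a generalized solution on $J=[t_0,t_1]$ with $v^R(0,t)=0$, $N_R(0,t)\le\Lambda$ and $\Lambda|J|\le1$. Then \eqref{tail2} holds with $X=0$, the function $N_R(0,\cdot)$ is continuous, and the mass is constant. For $t,t'\in J$, $\rho\ge R$ and $0\le q\le n+\alpha$,
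\begin{equation}\label{gron}
N_\rho^q(0,t)\le\exp\big(C(\Lambda|J|)^{\alpha\beta}\big)\,N_\rho^q(0,t').
\end{equation}
\end{lem}

\pf By translation and \eqref{scaling} we may take $t_0=0$ and $R=\Lambda=1$.

\step{\bf Upper bound.} For $\rho\ge1$ we have $N_\rho(0,t)\le1$, and \eqref{vdiff} gives $|v^\rho(0,t)|\le C\rho$. We rescale $B_\rho$ to $B_1$ and apply Proposition \ref{prop.loc}. This gives $u\le Ct^{-n\beta}\rho^\alpha$ in $B_\rho$, that is,
\begin{equation}\label{up}
u(x,t)\le Ct^{-n\beta}\jb{x}^\alpha .
\end{equation}

\step{\bf Weighted flux.} For $\phi\in C_c^2$ put
$$
\omega[\phi](x)=\jb{x}|\nabla\phi(x)|+\jb{x}^2\sup_{|y-x|\le\jb{x}/2}|D^2\phi(y)| .
$$
We claim that
\begin{equation}\label{wflux}
\Big|\frac d{dt}\int\phi\,u\Big|\le Ct^{-n\beta}\int\omega[\phi]\,u .
\end{equation}
Let $G=\{(x,y):|x-y|\le\frac12\min(\jb{x},\jb{y})\}$. We use \eqref{sym} and $v^1(0,t)=0$, keeping the symmetric form only on $G$:
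\begin{align*}
\frac d{dt}\int\phi\,u&=\frac12\iint_G(\nabla\phi(x)-\nabla\phi(y))\cdot k(x-y)\,u(x)u(y)\\
&\quad+\iint\nabla\phi(x)\cdot\big({\bf1}_{G^c}\,k(x-y)-k^1(-y)\big)\,u(x)u(y).
\end{align*}
By \eqref{up},
$$
\int_{|y-x|\le\jb{x}/2}|x-y|^{2-n-\alpha}u(y)\,dy\le Ct^{-n\beta}\jb{x}^2 ,
$$
which bounds the first integral. For the second we show that
$$
\big|{\bf1}_{G^c}\,k(x-y)-k^1(-y)\big|\le C\jb{x}\jb{y}^{-n-\alpha}.
$$
If $\jb{y}\ge4\jb{x}$, then $|x-y|\ge\jb{y}/2\ge2\jb{x}$. So $(x,y)\notin G$ and $k(x-y)=k^1(x-y)$, and \eqref{kdiff} applies. If $\jb{y}<4\jb{x}$, then $|x-y|\ge\jb{y}/8$ outside $G$, and each of the two terms is at most $C\jb{y}^{1-n-\alpha}$. Since $N_1(0,t)\le1\le t^{-n\beta}$, the claim follows.

\step{\bf Choice of weights.} For $\rho,\ell\ge1$ let $\phi=\jb{x}_\rho^{-q}\jb{x/\ell}^{q-n-\alpha}$. This weight is $O(|x|^{-n-\alpha})$ at infinity, so $m(t)=\int\phi\,u(t)$ is bounded on $J$. We have $\omega[\phi\chi_r]\le C\phi$ for all $r\ge1$, with $C$ independent of $\rho,q,\ell,r$. Integrate \eqref{wflux} in time for $\phi\chi_r$, and let $r\to\infty$. It follows that $m$ is absolutely continuous on $J$, with $|m'|\le Ct^{-n\beta}m$. The case $q=n+\alpha$, $\rho=1$ gives the continuity of $N_1(0,\cdot)$. Since $\int_Jt^{-n\beta}dt=C|J|^{\alpha\beta}$, Gronwall's lemma and the monotone limit $\ell\to\infty$ give \eqref{gron}.

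If the mass is finite at one time, it is bounded on $J$ by \eqref{gron} with $q=0$. The functions $\omega[\chi_r]$ are uniformly bounded and tend to zero pointwise as $r\to\infty$. So \eqref{wflux} shows that the mass is constant. \qed

\noindent{\sl Proof of Theorem \ref{thm.tail}.} Choose $c_0\le1/2$ such that $\exp(C(2c_0)^{\alpha\beta})\le3/2$, with $C$ as in \eqref{gron}. Let $I'\subset I$ be the maximal interval of existence of $X$, and pass to the frame of $X$ on $I'$. The function $N(t)=N_R(X(t),t)$ is locally bounded on $I'$ by \eqref{shift}. Lemma \ref{lem.tail}, applied on short intervals, shows that it is continuous.

Suppose that $N\le2\Lambda$ on a compact interval $J\subset I'$ containing $t_*$. Then \eqref{gron} improves this to $N\le\frac32\Lambda$ on $J$. By continuity, $N\le2\Lambda$ on all of $I'$. In the original frame, \eqref{vdiff} now gives
\begin{equation}\label{speed}
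|\dot X|\le|b(t)|+C\big(|X|+|R-1|\big)\big(2\Lambda+N_1(0,t)\big).
\end{equation}
So $X$ cannot escape to infinity within $I$, and $I'=I$. The remaining assertions follow from Lemma \ref{lem.tail} on compact subintervals of $I$. \qed

For a weak solution, the bound $|v^R|\le CP_R$ and \eqref{tail1} give in addition
\begin{equation}\label{speed2}
|\dot X(t)|\le CP_R(x_*,t_*)\qquad\mbox{on }I .
\end{equation}

\subsection{Initial traces}

We prove part (ii) of Theorems \ref{thm.main} and \ref{thm.gen}. Fix $t_*\in(0,T)$. By dominated convergence there is $R\ge1$ with $N_R(0,t_*)\le c_0/t_*$. Theorem \ref{thm.tail} applies on $(0,t_*]$ with $\Lambda=c_0/t_*$ and $x_*=0$. Extend the resulting path $X$ by zero for $t\ge t_*$.

In the frame of $X$, both $N_1(0,t)$ and $b(t)$ are bounded on $(0,t_*]$, by \eqref{tail1}, \eqref{shift} and \eqref{vdiff}. Also $u\le C_Kt^{-n\beta}$ on every compact set $K$. By \eqref{flux}, $\frac d{dt}\int\phi\,u$ is integrable near $t=0$ for every $\phi\in C_c^2$. Hence $u(t)$ has a vague limit as $t\to0$. The limit belongs to $\MM_{n+\alpha}$ by Fatou's lemma, so we have a generalized solution on $[0,T)$.

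If $\dot X\in L^1(0,t_*)$, we can return to the original frame on all of $[0,T)$. By \eqref{speed} and Gronwall's lemma, this is the case when $|b|+N_1(0,\cdot)$ is integrable near $0$. For a weak solution it is always the case, by \eqref{speed2}. Then \eqref{tail1} and \eqref{shift} also show that $P_1(0,t)$ is bounded up to $t=0$. \qed

The same proof extends a weak solution to the right endpoint $T$, when $T<\infty$. We use this to show that the definition contains no hidden uniformity in time.

\begin{prop}\label{prop.baire}
Let $u\in L^2_{loc}((0,T);H^{1-s}_{loc})$ be nonnegative and vaguely continuous, with $u(t)\in\MM_{n+1-2s}$ for every $t$. Let $v=k\star u$. Assume that $uv\in L^1_{loc}$ and that $\partial_tu+\nabla\cdot(uv)=0$ in distributions. Then $u$ is a weak solution on $(0,T)$.
\end{prop}

\pf The function $P(t)=P_1(0,t)$ is finite and lower semicontinuous. Let $F$ be the closed set of times near which it is unbounded, and suppose $F\ne\emptyset$. By Baire's theorem there are $t_1\in F$ and $K,\delta>0$ such that $P\le K$ on $F\cap(t_1-\delta,t_1+\delta)$. We may assume $K\delta\le c_0$.

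Take $t\notin F$ with $|t-t_1|<\delta$. Among the points of $F$ between $t$ and $t_1$, let $t_*$ be the closest to $t$. By the extension property, $u$ is a weak solution on the closed interval with endpoints $t$ and $t_*$. Apply Theorem \ref{thm.tail} there, with $R=1$, $x_*=0$ and $\Lambda=K$. We get $P_1(X(t),t)\le2K$, and $|X(t)|\le C$ by \eqref{speed2}. Hence $P(t)\le CK$. So $P$ is bounded near $t_1$, a contradiction. \qed

\subsection{Proof of the existence results}

We prove part (i) of both theorems. Let $\mu\in\MM_{n+\alpha}$. Let $u_i$ be the solution given by Proposition \ref{prop.base} for the datum $u_{0,i}=\sigma_{1/i}\star({\bf1}_{B_i}\mu)$. These data converge vaguely to $\mu$, and
\begin{equation}\label{data}
\int\jb{y}_\rho^{-q}u_{0,i}\,dy\le C\int\jb{y}_\rho^{-q}\,d\mu\qquad(\rho\ge1,\ 0\le q\le n+\alpha).
\end{equation}
For each integer $m\ge1$ choose $R_m\ge1$ such that the right side, with $q=n+\alpha$ and $\rho=R_m$, is at most $c_0/m$. By Theorem \ref{thm.tail}, the $R_m$-path $X_{i,m}$ of $u_i$ starting from $(0,0)$ exists on $[0,m]$. Below, $C_m$ denotes constants independent of $i$.

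\step{\bf Choice of frame.} We define curves $Y_i$ with $Y_i(0)=0$ such that
\begin{equation}\label{frames}
|\dot X_{i,m}-\dot Y_i|\le C_m\qquad\mbox{on }[0,m].
\end{equation}
If $\mu\in\MM_{n+\alpha-1}$, we take $Y_i=0$ and use \eqref{speed2}. Otherwise we put $\dot Y_i=\dot X_{i,m}$ on $(m-1,m)$. For $m'\le m$, \eqref{vdiff} and \eqref{tail1} give
$$
|\dot X_{i,m}-\dot X_{i,m'}|\le C\big(|X_{i,m}-X_{i,m'}|+|R_m-R_{m'}|\big)\qquad\mbox{on }[0,m'],
$$
and \eqref{frames} follows from Gronwall's lemma. From now on $(u_i,v_i)$ is written in the frame of $Y_i$. There $X_{i,m}-Y_i$ is an $R_m$-path with bounded speed.

\step{\bf Uniform bounds.} By Theorem \ref{thm.tail}, \eqref{shift} and \eqref{vdiff}, on $(0,m]$ we have
$$
u_i\le C_mt^{-n\beta}\jb{x}^\alpha,\qquad \int\jb{y}^{-n-\alpha}u_i\,dy+|b_i|\le C_m .
$$
By \eqref{tail1} and \eqref{data}, we also have for $\rho\ge R_m$
\begin{equation}\label{tight}
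\int_{|y|>\rho}\jb{y}^{-q}u_i(y,t)\,dy\le C_m\int\jb{y}_\rho^{-q}\,d\mu .
\end{equation}
As $\rho\to\infty$, the right side tends to zero for $q=n+\alpha$. It does so for $q=n+\alpha-1$ as well, if $\mu\in\MM_{n+\alpha-1}$.

\step{\bf Passage to the limit.} Lemma \ref{lem.energy} bounds $u_i$ in $L^2_{loc}((0,\infty);H^{1-s}_{loc})$. By \eqref{flux}, $|\frac d{dt}\int\phi\,u_i|\le C_mt^{-n\beta}\|\phi\|_{C^2}$ for $\phi$ supported in a fixed ball, and this bound is integrable at $t=0$. Along a subsequence, therefore,
\begin{itemize}
\item[--] $u_i\to u$ in $L^2_{loc}(\ren\times(0,\infty))$, and $V_1u_i\rightharpoonup V_1u$ in the same space;
\item[--] $u_i(t)\to u(t)$ vaguely for every $t\ge0$, with $u$ vaguely continuous and $u(0)=\mu$;
\item[--] $b_i\to b$ weakly-$*$ in $L^\infty(0,m)$ for every $m$.
\end{itemize}
By \eqref{kdiff} and \eqref{tight}, the integrals $\int(k^1(x-y)-k^1(-y))u_i\,dy$ converge pointwise and locally boundedly to the same integral for $u$. Thus $u_iv_i\to uv$ in distributions, and $(u,v)$ is a generalized solution on $[0,\infty)$.

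If $\mu\in\MM_{n+\alpha-1}$, no change of frame has been made. Then \eqref{tight} with $q=n+\alpha-1$ shows that $P_1(0,\cdot)$ is locally bounded on $[0,\infty)$ and that $b=\int k^1(-y)u\,dy$. So $u$ is a weak solution. In both cases, the bound $u\le\|\mu\|_\infty$ is inherited from Proposition \ref{prop.base}. \qed

\section{Finite propagation. Holes in the support}\label{sec.fp}

When the mass is infinite, the support may be unbounded and may be swept along by the far field. The natural form of finite propagation is then that a hole in the support survives for some time while it travels. We now use Theorem \ref{thm.tail} at small scales.

\begin{thm}\label{thm.fp}
Let $(u,v)$ be any generalized solution on $[0,T)$ with $u(0)=\mu\ne0$. Let $x_0\notin\supp\mu$, and put
$$
d=\dist(x_0,\supp\mu),\qquad \mathcal N=\int\frac{d\mu(y)}{|x_0-y|^{n+2-2s}} .
$$
There is a continuous curve $X$ with $X(0)=x_0$ such that $u(\cdot,t)=0$ in the ball of centre $X(t)$ and radius
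$$
d\,\big(1-C(t\mathcal N)^{1/(n+2-2s)}\big),
$$
as long as $t<T$ and this radius is positive. For a weak solution,
$$
|X(t)-x_0|\le Ct\,\mathcal P(x_0),\qquad\mbox{where}\quad \mathcal P(x_0)=\int\frac{d\mu(y)}{|x_0-y|^{n+1-2s}} .
$$
\end{thm}

\pf Let $X_R(x,\cdot)$ be the $R$-path starting from $(x,0)$. If $|x-x_0|<d$ and $y\in\supp\mu$, then $|x-y|\ge(1-|x-x_0|/d)\,|x_0-y|$. Hence, for every $R>0$,
$$
N_R(x,0)\le\Lambda(x):=\big(1-|x-x_0|/d\big)^{-n-\alpha}\mathcal N .
$$

\step{\bf The centre.} The paths $X_R(x_0,\cdot)$ exist for $t\le c_0/\mathcal N$, $t<T$. By \eqref{vdiff} and \eqref{tail1}, the difference $Z=X_R(x_0,\cdot)-X_\rho(x_0,\cdot)$ satisfies $|\dot Z|\le C\mathcal N(|Z|+|R-\rho|)$. So $|Z|\le C|R-\rho|$, and the paths converge uniformly to a curve $X$ as $R\to0$. For weak solutions the bound on $|X(t)-x_0|$ follows from \eqref{speed2}.

\step{\bf The hole.} Fix $0<t<c_0/\mathcal N$, $t<T$, and put $\theta=(t\mathcal N/c_0)^\beta<1$. Let $B$ be the closed ball of centre $x_0$ and radius $(1-\theta)d$. For $x\in B$ we have $t\Lambda(x)\le c_0$. So the path $X_R(x,\cdot)$ exists on $[0,t]$, and $|\nabla v^R|\le CN_R\le C\Lambda(x)$ along it. The linearized equation gives $|D_xX_R(x,t)-{\rm Id}|\le Ct\Lambda(x)$. Integrating along radii, we obtain for $x\in B$
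$$
|X_R(x,t)-X_R(x_0,t)-(x-x_0)|\le Ct\mathcal N\,d\,\theta^{1-n-\alpha}\le C_1\theta d .
$$
Let $|y-X_R(x_0,t)|\le(1-\theta-C_1\theta)d$. Then the map $x\mapsto x+y-X_R(x,t)$ sends $B$ into itself. By Brouwer's theorem, $y=X_R(x,t)$ for some $x\in B$. So $N_R(y,t)\le2c_0/t$ by \eqref{tail1}.

If $|y-X(t)|<(1-\theta-C_1\theta)d$, this holds for all small $R$. Therefore
$$
R^{-n}\int_{B_R(y)}u(t)\le CR^\alpha/t\longrightarrow0\qquad\mbox{as }R\to0 .
$$
By Lebesgue's differentiation theorem, $u(t)=0$ in that ball. The theorem follows with $C\ge(1+C_1)c_0^{-\beta}$. \qed

\subsection{Consequences. The size of the support}

\begin{cor}\label{cor.supp}
Let $u$ be any weak solution on $[0,T)$ with datum $\mu\ne0$. Let $x\in\supp u(t)$ and $d=\dist(x,\supp\mu)$. Then $d\le Ct\,\mathcal P(x)$. In particular:

{\rm(a)} If $s<1/2$ and $\mu$ has a density bounded by $A$, then $d\le C(At)^{1/(2-2s)}$.

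{\rm(b)} If $\mu$ has finite mass $M$, then $d\le C(Mt)^{1/(n+2-2s)}$. Moreover, $\supp u(t)$ has Lebesgue measure at least $c(Mt)^{n/(n+2-2s)}$.
\end{cor}

\pf Suppose that $d>0$ and $t\mathcal P(x)\le c_1d$, with $c_1$ small. Apply Theorem \ref{thm.fp} with $x_0=x$. Since $\mathcal N\le\mathcal P(x)/d$, the hole has radius at least $3d/4$, and its centre is within $d/4$ of $x$. So $x\notin\supp u(t)$. This proves the first assertion. The bounds on $d$ in (a) and (b) follow from $\mathcal P(x)\le CAd^{1-\alpha}$ and $\mathcal P(x)\le Md^{1-n-\alpha}$, respectively.

In case (b) the mass is conserved, by Theorem \ref{thm.tail} with $R$ large. Apply that theorem again on $[0,t]$, with $t_*=t$, $R=(Mt/c_0)^\beta$, $\Lambda=c_0/t$ and $x_*$ arbitrary. Estimate \eqref{tail2} gives $\|u(t)\|_\infty\le CM^{\alpha\beta}t^{-n\beta}$. The measure of the support is at least $M/\|u(t)\|_\infty$. \qed

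Part (a) is the growth estimate of \cite{CV}, now for all weak solutions and without compact support. Part (b) shows that, for every nonzero compactly supported datum, the support of every weak solution spreads like that of the Barenblatt solution, up to constants.

\section{Uniqueness in one dimension}\label{sec.uniq}

As in \cite{BKM}, we integrate the equation in $x$. We then use a weighted energy estimate, with a weight adapted to the datum.

\begin{thm}\label{thm.uniq}
Let $n=1$ and $0<s<1$. Two weak solutions on $[0,T)$ with the same datum coincide. Hence the initial trace is a bijection from the weak solutions on $(0,T)$ onto $\MM_{2-2s}$.
\end{thm}

\pf We may assume that $u_1,u_2$ are weak solutions on a compact interval $[0,T]$, with datum $\mu\in\MM_\alpha$. The constants may now depend on $\mu$ and $T$. Write $\bar u=(u_1+u_2)/2$, $\bar v=k\star\bar u$, and $j(z)=-k'(z)=\alpha\kappa|z|^{-1-\alpha}$.

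\step{\bf The weight.} Put
$$
H(x)=1+\int\frac{\jb{x}^{1+\alpha}\,d\mu(y)}{(\jb{x}^2+y^2)^{(1+\alpha)/2}},\qquad
\phi=\frac{\jb{x}^{-1-\alpha}}{H},\qquad \|f\|^2=\int\phi f^2 .
$$
Since $\mu\in\MM_\alpha$, we have $H=o(|x|^\alpha)$ at infinity, and $\int\jb{x}^{-1-\alpha}H\,dx<\infty$ by Fubini's theorem. Differentiating under the integral sign gives $\jb{x}|\phi'|+\jb{x}^2|\phi''|\le C\phi$. In particular $\phi$, and likewise $H$, is comparable to a constant on each dyadic annulus. Theorem \ref{thm.tail} with $R$ large and \eqref{speed2} give
$$
\bar u\le S\jb{x}^\alpha,\qquad \int\jb{x}^{-\alpha}\bar u\,dx\le C,\qquad \int_{|y|\le\jb{x}}\bar u\,dy\le CH(x),
$$
where $S=Ct^{-\beta}\ge1$. Summing over dyadic annuli, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{norms}
\|\bar u\|^2\le S\int\frac{\bar u}{\jb{x}H}\,dx\le CS,\qquad \int\jb{y}^{-1-\alpha}|f|\,dy\le C\|f\| .
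\end{equation}

\step{\bf The primitive.} There is a function $w$, unique up to a constant, with $w_x=u_1-u_2$ and $w_t=u_2v_2-u_1v_1$. It is locally Lipschitz in $x$, and belongs to $H^1_{loc}(\RR\times(0,T))$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$. By \eqref{flux}, $\frac d{dt}\int\zeta w=O(t^{-\beta})$. So we may choose the constant in such a way that $\int\zeta w\to0$ as $t\to0$. Then $|w|\le CH$. Also $w(x,t)\to0$ as $t\to0$ whenever $x$ is not an atom of $\mu$. By dominated convergence, $\|w(t)\|$ is bounded and tends to zero as $t\to0$.

\step{\bf The energy identity.} We have $w_t=-\bar u\,(k\star w_x)-\bar v\,w_x$. Let $\varphi=\phi\chi_r^2$ with $r\ge1$. Since $k$ is odd,
$$
\frac12\frac d{dt}\int\varphi w^2=-\int\bar u\,\Big[\varphi w\,(k\star w_x)-\frac12\,k\star\big(\varphi\,(w^2)_x\big)\Big]dx .
$$
We integrate by parts in the two convolutions. The bracket equals $\int Q(x,y)\,dy$, where
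\begin{align*}
Q&=j(x-y)\,\varphi(x)w(x)\big(w(x)-w(y)\big)-\tfrac12\big(w(x)^2-w(y)^2\big)\,\partial_y\big[k(x-y)\varphi(y)\big]\\
&=\tfrac12\,j(x-y)\Big[\varphi(x)\big(w(x)-w(y)\big)^2+\big(w(x)^2-w(y)^2\big)B(x,y)\Big],
\end{align*}
and $B(x,y)=\varphi(x)-\varphi(y)-\alpha^{-1}(x-y)\varphi'(y)$. The second form shows that $Q=O(|x-y|^{1-\alpha})$ near the diagonal. So the computation is justified by mollifying $w$. There is no contribution from infinity, since $w=o(|x|^\alpha)$. We now bound $\int\bar u(x)\int Q\,dy\,dx$ from below, uniformly in $r$.

\step{\bf Near the diagonal.} Let $\lambda=|x-y|/\jb{x}\le1/2$. We have $|\varphi'|\le C\sqrt{\varphi\phi}/\jb{x}$ and $|\varphi''|\le C\phi/\jb{x}^2$. Therefore
$$
|B|\le C\big(\lambda\sqrt{\varphi(x)\phi(x)}+\lambda^2\phi(x)\big).
$$
Young's inequality in the second form of $Q$ gives
$$
Q\ge-C\,j(x-y)\,\lambda^2\phi(x)\big(w(x)^2+w(y)^2\big).
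$$
Since $\bar u\le S\jb{x}^\alpha$, this region contributes at least $-CS\|w\|^2$.

\step{\bf Away from the diagonal.} If $|x-y|>\jb{x}/2$, then also $|x-y|\ge\jb{y}/3$. We use the first form of $Q$, which has four terms. The term $j\varphi(x)w(x)^2$ is nonnegative. By \eqref{norms}, the term $j\varphi(x)w(x)w(y)$ contributes in absolute value at most
$$
C\int\phi\,\bar u\,|w|\,dx\int\jb{y}^{-1-\alpha}|w|\,dy\le CS^{1/2}\|w\|^2 .
$$
The term $w(x)^2\partial_y[k\varphi]$ is integrated exactly in $y$. The result is $O(\jb{x}^{-\alpha}\phi(x)w(x)^2)$, which contributes at most $CS\|w\|^2$. Finally, $|\partial_y[k\varphi]|\le C\jb{x}^{-\alpha}\phi(y)$, so the term $w(y)^2\partial_y[k\varphi]$ contributes at most $C\|w\|^2$.

\medskip
Altogether $\frac d{dt}\int\varphi w^2\le CS\|w\|^2$. Integrating in time and letting $r\to\infty$, we get
$$
\|w(t)\|^2\le C\int_0^t\tau^{-\beta}\|w(\tau)\|^2\,d\tau .
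$$
Since $\beta<1$, it follows that $w=0$. The last assertion now follows from Theorem \ref{thm.main}. \qed

\section{Appendix. The kernel}

The Fourier multiplier of $-\nabla(-\Delta)^{-s}$ is $-i\xi|\xi|^{-2s}$. It is locally integrable for all $n\ge1$ and $0<s<1$. Its kernel is \eqref{kernel}, taken as a principal value at the origin, and $\nabla\cdot(k\star f)=(-\Delta)^{1-s}f$; see \cite{BIK}. The multiplier of $k_1=\chi k$ is obtained by convolving with a Schwartz function. It is therefore bounded by $C\jb{\xi}^{1-2s}$, which gives the mapping property of $V_1$.

The first formula in \eqref{V1} holds because $k_1$ is odd. For the second, we integrate by parts on $\{|z|>\delta\}$. The boundary term is $O(\delta^{2-\alpha})$, and
$$
j_1(z)=-\nabla\cdot k_1(z)=\kappa|z|^{-n-\alpha}\big(\alpha\chi(z)-z\cdot\nabla\chi(z)\big)\ge0 .
$$

To prove \eqref{kdiff}, regard $k^R(z)$ as a function of $Z=(z,R)\in\ren\times(0,\infty)$, and note that $|Z|=\jb{z}_R$. This function is smooth and homogeneous of degree $1-n-\alpha$. It vanishes for $|z|\le R/2$ and equals $k(z)$ for $|z|\ge R$. Hence it is bounded by $C|Z|^{1-n-\alpha}$, and its gradient is bounded by $C|Z|^{-n-\alpha}$. If $|Z-Z'|\le|Z|/2$, the mean value theorem gives \eqref{kdiff}. Otherwise $|Z|,|Z'|\le3|Z-Z'|$, and the size bound suffices.

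\section{Comments and extensions}

\noindent{\bf The class of solutions.} The results on traces, boundedness, propagation and uniqueness concern solutions in $L^2_{loc}H^{1-s}_{loc}$. This regularity makes Lemma \ref{lem.moll} work. We make no claim about distributional solutions that lack it.

\medskip
\noindent{\bf Uniqueness.} We have not proved uniqueness for $n\ge2$. Nor have we proved it, up to a change of frame, for generalized solutions when $n=1$. This is why the estimates are established for all solutions, and not only for limits of an approximation scheme.

\medskip
\noindent{\bf The borderline growth.} For $s=0$, data growing like $|x|^2$ are admissible for a finite time. For $s>0$, the corresponding growth $|x|^{2-2s}$ is excluded by Theorem \ref{thm.gen}. On the other hand, every admissible datum has a global solution. The reason is that $N_R\to0$ as $R\to\infty$ throughout $\MM_{n+2-2s}$.

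\medskip
\noindent{\bf Constants.} The exponents in Corollary \ref{cor.supp}(b) are exact, but we have not determined the best constants.

\end{document}
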